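\documentclass[a4paper,notitlepage,reqno]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nG}{\nabla_{\mathcal{G}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of a Sharp Directional Hardy Inequality\\ in Step-Two Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

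\begin{abstract}
We give a short, self-contained proof of the directional Hardy inequality of D'Arca, Fanelli, Franceschi and Prandi on step-two Carnot groups with one-dimensional center. The horizontal vector field in that inequality is a scalar multiple of a skew gradient, and so has an explicit first integral. Localizing near the zero set of this function reduces the sharpness of the constant to a computation on the half-line. The argument covers every $p>1$, and shows that the constant is sharp without any rotational symmetry of the gauge.
\medskip

\noindent\textbf{Keywords:} Hardy inequalities; Carnot groups; Heisenberg group; sharp constants; first integrals.

\noindent\textbf{2020 Mathematics Subject Classification:} Primary 26D10; Secondary 43A80.
\end{abstract}

\section{Introduction}

The Euclidean Hardy inequality involves, in essence, only one derivative:
\begin{equation}\label{eq:euclid}
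\int_{\R^N}\Bigl|\Bigl\langle\nabla u,\frac{x}{|x|}\Bigr\rangle\Bigr|^2\dd x
\ge\Bigl(\frac{N-2}{2}\Bigr)^2\int_{\R^N}\frac{|u|^2}{|x|^2}\dd x,
\qquad u\in C_c^\infty(\R^N\setminus\{0\}).
\end{equation}
It holds because the generator of dilations has constant divergence. It is sharp because on functions of $|x|$ it becomes a one-dimensional inequality.

In the Heisenberg group there are several candidates for the direction $x/|x|$. The horizontal gradient of the Kor\'anyi gauge leads to the inequality of Garofalo and Lanconelli \cite{GL}, whose potential vanishes on the center. The horizontal gradient of the Carnot--Carath\'eodory distance gives no positive constant at all \cite{FP}. The generator of dilations $\mathcal E$ gives a sharp inequality for every homogeneous norm \cite{RS}, but it is not horizontal. Unweighted inequalities for the full horizontal gradient were obtained, without explicit constants, in \cite{BCX,BCG,V}.

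D'Arca, Fanelli, Franceschi and Prandi \cite{DFFP} recently attached to a gauge $d$ a bounded horizontal field $Z_d$ for which the analogue of \eqref{eq:euclid} holds. Their main result, \cite[Theorem~1.1]{DFFP}, gives this inequality in $L^p$ for $p\ge2$, and its sharpness when $d$ is invariant under a group of rotations. Explicit unweighted Hardy constants follow by estimating $|Z_d|$.

Their proof of the inequality uses a normal form for the group law, a distributional divergence with a boundary term at the center, and an algebraic $L^p$ identity. Sharpness takes most of the work. It is obtained by truncating a formal extremal, passing to adapted coordinates, and bounding five error integrals against a logarithmically divergent main term. The purpose of this note is to prove the whole theorem without these steps.

\subsection{Techniques}

In the notation of Section~\ref{sec:main}, the proof rests on the product rule
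\begin{equation}\label{eq:product}
B^{-1}\nG\bigl(t\,d^{-s}\bigr)=d^{-s}\Bigl(\frac z2-s\,\frac td\,B^{-1}\nG d\Bigr),\qquad s\in\R,
\end{equation}
which we use for two values of $s$.

The value $s=p\theta$ gives the inequality, after one integration by parts and H\"older's inequality. This half is a streamlining of known arguments. Trading the vertical part of $\mathcal E$ for commutators and integrating by parts is the method of Vigneron \cite{V}, and it is carried out for smooth norms in \cite[Section~4.3]{DFFP}. Lemma~\ref{lem:parts} below is a weak, basis-free form of \cite[Lemma~2.2]{DFFP}. The passage from a divergence identity to a Hardy inequality is the vector field method, see \cite{M,D}.

The value $s=2p\theta/Q$ supplies the new ingredient. It shows that $Z_d$ is parallel to $B^{-1}\nG h$, where
\[
h=t\,d^{-2p\theta/Q}.
\]
Since $B^{-1}$ is skew-symmetric, $Z_d$ annihilates $h$. A cut-off in $h$, however thin, therefore produces \emph{no error term}. We use such a cut-off to concentrate on the plane $\{t=0\}$, where $Z_d$ is radial and the problem is one-dimensional. The general idea of testing a directional inequality near integral curves of the field appears in Paschalis \cite[Section~3]{P}, and the test functions that we use on the half-line are classical.

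\subsection{Main results}\label{sec:main}

We follow the notation of \cite{DFFP}. Fix an invertible skew-symmetric $m\times m$ matrix $B$; in particular $m\ge2$. Let $\G$ be $\R^m\times\R$ with the law
\[
(z,t)\circ(z',t')=\bigl(z+z',\,t+t'+\tfrac12\langle Bz,z'\rangle\bigr).
\]
Its dilations are $\delta_\gamma(z,t)=(\gamma z,\gamma^2t)$, its homogeneous dimension is $Q=m+2$, and its center is $L=\{z=0\}$. The horizontal gradient is
\[
\nG=(X_1,\dots,X_m)=\nabla_z+\tfrac12Bz\,\partial_t .
\]

\begin{definition}
An \emph{admissible gauge} is a continuous function $d:\G\to[0,\infty)$, positive off the origin, such that $d\circ\delta_\gamma=\gamma d$ for all $\gamma>0$ and
\begin{itemize}
\item[(d.1)] $d$ is smooth on $\G\setminus L$;
\item[(d.2)] $\nG d$ and $\partial_td$ are bounded on $K\setminus L$ for each compact $K\subset\G\setminus\{0\}$.
\end{itemize}
\end{definition}

The regular positive homogeneous functions of \cite{DFFP} are the admissible gauges that satisfy a further limit condition at the center, called (d.3) there. We shall not need it.

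\begin{theorem}\label{thm:main}
Let $p>1$, $\theta\in\R$, let $d$ be an admissible gauge, and set
\[
Z_d=\frac{m+2}{m}\,\frac zd-\frac{4p\theta}{m}\,\frac{t}{d^2}\,B^{-1}\nG d .
\]
\begin{itemize}
\item[\textup{(i)}] All $u\in C_c^\infty(\G\setminus\{0\})$ satisfy
\begin{equation}\label{eq:hardy}
\int_\G\frac{|\langle\nG u,Z_d\rangle|^p}{d^{p(\theta-1)}}\dd z\dd t
\ge\Bigl|\frac{Q-p\theta}{p}\Bigr|^p\int_\G\frac{|u|^p}{d^{p\theta}}\dd z\dd t .
\end{equation}
\item[\textup{(ii)}] The constant in \eqref{eq:hardy} cannot be increased, even for $u\in C_c^\infty(\G\setminus L)$.
\item[\textup{(iii)}] If $\langle z,B^{-1}\nabla_zd\rangle=0$ on $\G\setminus L$, then $U=(|t|/|z|^2)^{\frac{Q-2}{2p}}$ solves
\begin{equation}\label{eq:extremal}
\langle\nG U,Z_d\rangle=-\frac{Q-p\theta}{p}\,\frac Ud\qquad\text{on }\{z\ne0,\ t\ne0\}.
\end{equation}
Thus, for $u=U$, the two sides of \eqref{eq:hardy} have the same integrand almost everywhere.
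\end{itemize}
\end{theorem}

This contains \cite[Theorem~1.1]{DFFP}, where $p\ge2$ and (d.3) are assumed throughout, and where (ii) is obtained under the hypothesis of (iii).

\begin{remark}
The assertion in \cite{DFFP} that $U$ attains equality must be read as in (iii), and \eqref{eq:extremal} is the equation considered there. Indeed, $U^p=|t|^{m/2}|z|^{-m}$ is not integrable near any point of $L\setminus\{0\}$, so both sides of \eqref{eq:hardy} are infinite for $u=U$ when $p\theta\ne Q$.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains two elementary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:unweighted} recalls how it yields inequalities for the full horizontal gradient.

\section{Preliminaries}\label{sec:prelim}

Fix $p$, $\theta$ and $d$ as in Theorem~\ref{thm:main}, and put
\[
a=p\theta,\qquad b=\frac{2a}{Q},\qquad h=t\,d^{-b},\qquad
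Y=d\,Z_d=\frac Qm\,z-\frac{4a}{m}\,\frac td\,B^{-1}\nG d .
\]
We write $\partial_Yu=\langle Y,\nG u\rangle$. We let $\mu$ be the measure with density $d^{-a}$, and $\|\cdot\|$ the norm of $L^p(\mu)$. Then \eqref{eq:hardy} reads
\begin{equation}\label{eq:hardy2}
\|\partial_Yu\|\ge\frac{|Q-a|}{p}\,\|u\| .
\end{equation}
Since $\langle z,Bz\rangle=0$, the generator of dilations is $\mathcal E=\langle z,\nG\rangle+2t\,\partial_t$, and homogeneity gives $\mathcal Ed=d$ on $\G\setminus L$.

\begin{lemma}\label{lem:field}
On $\G\setminus L$ we have
\begin{gather}
d^{-a}\,Y=d^{-a}z+\frac4m\,B^{-1}\nG(t\,d^{-a}),\label{eq:split}\\
\partial_Yh=0,\qquad \partial_Yd=\frac Qm\,(d-2t\,\partial_td).\label{eq:first}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{eq:product} holds because $\nG t=\frac12Bz$. Taking $s=a$ gives \eqref{eq:split}, as $Q/m=1+2/m$. Taking $s=b$ gives
\[
Y=\frac{2Q}{m}\,d^{\,b}\,B^{-1}\nG h .
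\]
Now $\langle B^{-1}v,v\rangle=0$ for all $v\in\R^m$. With $v=\nG h$ we get $\partial_Yh=0$. With $v=\nG d$, the definition of $Y$ gives $\partial_Yd=\frac Qm\langle z,\nG d\rangle$, and we conclude by $\mathcal Ed=d$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $F\in C^\infty(\G\setminus L)$ be bounded, together with its first derivatives, on $K\setminus L$ for each compact $K\subset\G\setminus\{0\}$. Then, for $\phi\in C_c^1(\G\setminus\{0\})$,
\[
\int_\G\langle B^{-1}\nG F,\nG\phi\rangle\dd z\dd t=\frac m2\int_\G F\,\partial_t\phi\dd z\dd t .
\]
\end{lemma}

\begin{proof}
By mollification we may take $\phi$ smooth. As $m\ge2$, almost every line parallel to a given coordinate axis misses $L$. By Fubini's theorem we may therefore integrate by parts with no contribution from $L$, and the left-hand side equals $-\int F\sum_{i,j}(B^{-1})_{ij}X_jX_i\phi$. Since $B^{-1}$ is skew-symmetric and $[X_j,X_i]=B_{ij}\partial_t$,
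\[
\sum_{i,j}(B^{-1})_{ij}X_jX_i=\frac12\sum_{i,j}(B^{-1})_{ij}[X_j,X_i]
=\frac12\tr(B^{-1}B^{\top})\,\partial_t=-\frac m2\,\partial_t .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first recover the identity of \cite[Proposition~3.1]{DFFP}, which says that $\partial_Y$ and $\mathcal E$ have the same divergence with respect to $\mu$.

\begin{proposition}\label{prop:div}
For $\phi\in C_c^1(\G\setminus\{0\})$,
\[
\int_\G\partial_Y\phi\dd\mu=\int_\G\mathcal E\phi\dd\mu=-(Q-a)\int_\G\phi\dd\mu .
\]
\end{proposition}

\begin{proof}
By (d.1) and (d.2), Lemma~\ref{lem:parts} applies to $F=t\,d^{-a}$. Together with \eqref{eq:split}, it gives the first equality. For the second, differentiate $\int\phi\circ\delta_\gamma\dd\mu=\gamma^{a-Q}\int\phi\dd\mu$ at $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Since $p>1$, we may take $\phi=|u|^p$ in Proposition~\ref{prop:div}. By H\"older's inequality,
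\[
|Q-a|\,\|u\|^p\le p\int_\G|u|^{p-1}|\partial_Yu|\dd\mu\le p\,\|u\|^{p-1}\|\partial_Yu\| ,
\]
which is \eqref{eq:hardy2}.

\medskip
(ii) Fix a nonzero $f\in C_c^\infty(0,\infty)$ and $g\in C_c^\infty(\R)$ with $\int_\R|g|^p=1$, and set
\[
u_\eps=f(d)\,g(h/\eps).
\]
The set $K=\{d\in\supp f\}$ is compact and avoids the origin, and $u_\eps$ is supported in $K\cap\{|t|\le C\eps\}$ with $C$ independent of $\eps$. Hence $u_\eps\in C_c^\infty(\G\setminus L)$ for small $\eps>0$. By \eqref{eq:first},
\[
\partial_Yu_\eps=\frac Qm\,(d-2t\,\partial_td)\,f'(d)\,g(h/\eps).
\]

Substitute $t=\eps s$ in $\|u_\eps\|^p$ and $\|\partial_Yu_\eps\|^p$, and let $\eps\to0$. The integrands are uniformly bounded, and are supported in a fixed bounded set of pairs $(z,s)$. For $z\neq0$ we have $d\to d_0(z):=d(z,0)$, $h/\eps\to s\,d_0^{-b}$ and $t\,\partial_td\to0$. Since $\int_\R|g(s\,d_0^{-b})|^p\dd s=d_0^{\,b}$, dominated convergence gives
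\begin{align*}
\eps^{-1}\|u_\eps\|^p&\to\int_{\R^m}|f(d_0)|^p\,d_0^{\,b-a}\dd z
=\sigma\int_0^\infty|f(r)|^p\,r^{\beta}\,\frac{\mathrm dr}{r},\\
\eps^{-1}\|\partial_Yu_\eps\|^p&\to\Bigl(\frac Qm\Bigr)^p\int_{\R^m}|d_0f'(d_0)|^p\,d_0^{\,b-a}\dd z
=\sigma\Bigl(\frac Qm\Bigr)^p\int_0^\infty|rf'(r)|^p\,r^{\beta}\,\frac{\mathrm dr}{r}.
\end{align*}
Here we used that $\{d_0<r\}$ has volume $\sigma r^m/m$ for some $\sigma\in(0,\infty)$, and we set
\[
\beta=m+b-a=\frac mQ\,(Q-a).
\]
Now choose $f(r)=r^{-\beta/p}g(\eta\log r)$ with $\eta>0$. In the variable $\eta\log r$, the limits above give
\[
\lim_{\eps\to0}\frac{\|\partial_Yu_\eps\|}{\|u_\eps\|}
=\frac Qm\,\Bigl\|\eta g'-\frac\beta p\,g\Bigr\|_{L^p(\R)} .
\]
As $\eta\to0$, this tends to $\frac Qm\frac{|\beta|}{p}=\frac{|Q-a|}{p}$. So \eqref{eq:hardy2} is sharp.

\medskip
(iii) The hypothesis gives $\langle z,B^{-1}\nG d\rangle=\frac12|z|^2\partial_td$. Where $z\ne0$ and $t\ne0$, the definition of $Y$ and \eqref{eq:first} then yield, respectively,
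\[
\partial_Y\log|z|^2=\frac{2\langle Y,z\rangle}{|z|^2}=\frac{2Q}{m}-\frac{4a}{m}\,\frac{t\,\partial_td}{d},
\qquad
\partial_Y\log|t|=b\,\partial_Y\log d=\frac{2a}{m}-\frac{4a}{m}\,\frac{t\,\partial_td}{d}.
\]
Subtracting and multiplying by $\frac{Q-2}{2p}=\frac m{2p}$, we obtain $\partial_Y\log U=-\frac{Q-a}{p}$, which is \eqref{eq:extremal}.
\end{proof}

\section{Unweighted Hardy inequality}\label{sec:unweighted}

The field $Z_d$ is homogeneous of degree zero, so it is bounded by (d.2). The Cauchy--Schwarz inequality then gives \cite[Corollary~1.1]{DFFP}, now for all $p>1$ and all admissible gauges.

\begin{corollary}\label{cor:full}
Under the assumptions of Theorem~\ref{thm:main}, for $u\in C_c^\infty(\G\setminus\{0\})$,
\[
\int_\G\frac{|\nG u|^p}{d^{p(\theta-1)}}\dd z\dd t
\ge\Bigl(\frac{|Q-p\theta|}{p\,\sup|Z_d|}\Bigr)^p\int_\G\frac{|u|^p}{d^{p\theta}}\dd z\dd t .
\]
\end{corollary}

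The explicit constants of \cite[Section~4.1]{DFFP} come from inserting into this bound the value of $\sup|Z_d|$ for the Kor\'anyi gauge and the Carnot--Carath\'eodory distance. We have nothing to add to those computations. Theorem~\ref{thm:main}\,(ii) concerns only the derivative along $Z_d$, and we make no claim that the constant in Corollary~\ref{cor:full} is optimal.

\begin{thebibliography}{99}

\bibitem{BCG} H.~Bahouri, J.-Y.~Chemin and I.~Gallagher, Refined Hardy inequalities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{5} (2006), 375--391.

\bibitem{BCX} H.~Bahouri, J.-Y.~Chemin and C.-J.~Xu, Trace and trace lifting theorems in weighted Sobolev spaces, \emph{J. Inst. Math. Jussieu} \textbf{4} (2005), 509--552.

\bibitem{D} L.~D'Ambrosio, Hardy-type inequalities related to degenerate elliptic differential operators, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{4} (2005), 451--486.

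\bibitem{DFFP} L.~D'Arca, L.~Fanelli, V.~Franceschi and D.~Prandi, Unweighted Hardy inequalities on the Heisenberg group and in step-two Carnot groups, arXiv:2603.04086 (2026).

\bibitem{FP} V.~Franceschi and D.~Prandi, Hardy-type inequalities for the Carnot--Carath\'eodory distance in the Heisenberg group, \emph{J. Geom. Anal.} \textbf{31} (2021), 2455--2480.

\bibitem{GL} N.~Garofalo and E.~Lanconelli, Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{40} (1990), 313--356.

\bibitem{M} E.~Mitidieri, A simple approach to Hardy inequalities, \emph{Math. Notes} \textbf{67} (2000), 479--486.

\bibitem{P} M.~Paschalis, Geometric Hardy inequalities via integration on flows, arXiv:2106.01701 (2021).

\bibitem{RS} M.~Ruzhansky and D.~Suragan, Hardy and Rellich inequalities, identities, and sharp remainders on homogeneous groups, \emph{Adv. Math.} \textbf{317} (2017), 799--822.

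\bibitem{V} F.~Vigneron, A simple proof of the Hardy inequality on Carnot groups and for some hypoelliptic families of vector fields, \emph{Tunis. J. Math.} \textbf{2} (2020), 851--880.

\end{thebibliography}

\end{document}
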